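\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\rkg{\rk_{\mathrm{gr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
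\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Subspaces of arbitrary codimension in a linear variety]{Subspaces of arbitrary codimension in a linear variety\\ and their tropicalized moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jell, Markwig, Rinc\'on and Schr\"oter determined the matroid and the tropicalization of the moduli space of codimension-one subspaces of a linear variety $X$. We treat subspaces of arbitrary codimension. If the equations of $X$ have generic leading coefficients or generic valuations, we obtain the tropicalized moduli space from the tropical Grassmannian by a polyhedral rule. For lines in a generic $X$ of any dimension we give the rank function of the algebraic matroid, and the cones and multiplicities of the tropicalization. The latter description extends to complete intersections. We determine the dimensions in which the answer is independent of the characteristic, and those in which every tropicalized linear space in $\trop(X)$ lifts to $X$. Without genericity, deciding whether a tropical line lifts is NP-hard.
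\end{abstract}

\maketitle

\section{Introduction}
\noindent The $k$-dimensional subspaces of an $e$-dimensional linear space $X\subset K^n$ form a subvariety $L_k(X)$ of the Grassmannian $\Gr(k,n)$. Its position relative to the Pl\"ucker coordinates decides which tropical linear spaces in $\trop(X)$ lift to subspaces of $X$. Jell, Markwig, Rinc\'on and Schr\"oter \cite{JMRS} studied the case $k=e-1$, in which $L_k(X)$ is linear. Their main theorem identifies its matroid with the matroid of lines of the hyperplane arrangement of $X$. For generic $X$ this is a Dilworth truncation of a free matroid, and the tropicalization is its Bergman fan. The subsequent work known to us \cite{Wan24,MS26} also describes these moduli spaces only in codimension one.

For $2\le k\le e-2$ the variety $L_k(X)$ is not linear. It still has a matroid, which records the algebraic dependencies among the Pl\"ucker coordinates, but its tropicalization is no longer a Bergman fan. The problem of \cite{JMRS} thus splits in two.

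\begin{question}\label{q-matroid}
What is the matroid of $L_k(X)$ when $k<e-1$?
\end{question}

Theorem~\ref{thm-matroid} answers this for lines, that is for $k=2$, in a generic $X$ of any dimension. A set of Pl\"ucker coordinates is then a graph $G$ on $n$ vertices, and its rank is
\[
\min\Big\{\rk_H(G),\ \ 2e-3,\ \ e-1+\min_{v}\rkg(G-v)\Big\},
\]
where $\rkg$ is the graphic rank and $\rk_H$ is the rank in the matroid of $\Gr(2,n)$, which Bernstein described combinatorially \cite{Ber17}. For $e=3$ one recovers the Dilworth truncation.

\begin{question}\label{q-trop}
Which tropical linear spaces, of any codimension, are tropicalizations of subspaces of $X$?
\end{question}

Theorem~\ref{thm-all} answers this for every $k$, in terms of $\trop\Gr(k,n)$. Suppose the equations of $X$ have arbitrary valuations and generic leading coefficients. Then a tropicalized linear space lifts to $X$ exactly when it can follow every small perturbation of the tropicalized equations. If $\trop(X)$ is an intersection of tropical hyperplanes in general position, then every tropicalized linear space in it lifts, with no further assumption on $X$ (Corollary~\ref{cor-general}).

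For lines, Theorem~\ref{thm-lines} gives a closed form. Let $X$ be generic with constant coefficients, and consider a tropical line in $\trop(X)$. The smallest entries of its Pl\"ucker vector are the bases of a matroid of rank two, say with $\ell$ loops and $m$ parallel classes. The line lifts to $X$ if and only if
\[
n+\ell-m\ \le\ 2(e-2).
\]
The maximal cones of $\trop L_2(X)$ are indexed by forests of binary trees, and their multiplicities are Kostka numbers. The theorem holds, with other multiplicities and a smaller bound, for the lines on a generic complete intersection of any multidegree.

Three further results show how far such descriptions can go. For generic $X$ with $k<e<n$ and $n\ge 7$, the fan $\trop L_k(X)$ is independent of the characteristic if and only if $k\le 2$ or $k=e-1$ (Theorem~\ref{thm-char}). So Theorem~\ref{thm-lines} and \cite{JMRS} together cover all nontrivial cases that have a characteristic-free answer. Next, for generic $X$ and $k<e$, all tropicalized linear spaces in $\trop(X)$ lift if and only if $(k-1)(n-e-1)\le 1$ (Theorem~\ref{thm-equality}). This answers a question of Lamboglia \cite{La18} for generic linear spaces. Finally, the main theorem of \cite{JMRS} needs no genericity, whereas for arbitrary $X$ Question~\ref{q-trop} is NP-hard already for lines (Theorem~\ref{thm-NP}). We do not obtain a combinatorial rank formula in the range $3\le k\le e-2$.

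The paper has two parts. Section~\ref{sec-matroid} uses no tropical geometry. It treats Question~\ref{q-matroid} in Subsection~\ref{sub-matroid}, and finds the matroids of the individual lines on a generic variety in Subsection~\ref{sub-strata}. Section~\ref{sec-trop} treats Question~\ref{q-trop}, for all $k$ in Subsection~\ref{sub-all} and for lines in Subsection~\ref{sub-lines}. The three limiting results are in Subsection~\ref{sub-sharp}, and related work is discussed in Subsection~\ref{sub-background}. The Appendix constructs the coordinates on $\Gr(2,n)$ needed for Theorem~\ref{thm-lines}.

\subsection{Index of notation}
\[
\begin{array}{cl}
X,\ e,\ c & \mbox{The ambient linear space, its dimension, and its codimension $c=n-e$}\\
L_k(X) & \mbox{The moduli space of $k$-dimensional subspaces of $X$}\\
Z_M,\ \gamma(M) & \mbox{The stratum of a rank-two matroid $M$, and its codimension}\\
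\overline Y & \mbox{The reduction of a subspace $Y$ to the residue field $\kappa$}\\
\cL(p),\ M_p & \mbox{The tropical linear space and the initial matroid of $p\in\trop\Gr(k,n)$}\\
\cX_{e,n} & \mbox{The Bergman fan of the uniform matroid $U_{e,n}$}\\
\cF_k(\cX) & \mbox{The set of $p\in\trop\Gr(k,n)$ with $\cL(p)\subset\cX$}\\
L_k^{\trop}(e,n) & \mbox{The tropicalization of $L_k(X)$ for generic $X$}
\end{array}
\]

\section{The locus of lines and its matroid}\label{sec-matroid}

\subsection{Preliminaries}
In this section we work over an algebraically closed field $\kappa$. Dimensions of linear spaces are vector space dimensions, so a \emph{line} is a two-dimensional subspace. The matroid of a subspace $Y\subset\kappa^n$ has as bases the sets $B$ with Pl\"ucker coordinate $P_B(Y)\neq0$.

More generally, an irreducible projective variety has an \emph{(algebraic) matroid} on the set of coordinates. The rank of a set of coordinates is the dimension of the projection of the affine cone to them. In characteristic zero it is the generic rank of the differentials of these coordinates in any parametrization of the cone.

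We view $G\subset\binom{[n]}2$ as a graph on $[n]$. We write $\rkg(G)$ for the size of a spanning forest, and $G-v$ for the set of edges not containing $v$. Let $\rk_H$ be the rank function of the matroid of $\Gr(2,n)$ in characteristic zero, also known as Kalai's two-dimensional hyperconnectivity matroid. By \cite[Theorem 4.2]{Ber17}, a graph is independent in it if and only if it has an acyclic orientation without alternating closed trails.

\subsection{The matroid of the locus of lines}\label{sub-matroid}
We need a lemma on matrix pencils, close in spirit to the Hautus test of control theory. For a finite-dimensional vector space $W$ and $\lambda=(a:b)\in\PP^1$, we also write $\lambda$ for the map $W\oplus W\to W$, $(\xi,\eta)\mapsto a\xi+b\eta$.

\begin{lemma}\label{lem-pencil}
Let $N\subset W\oplus W$ be a subspace and $\pi\colon W\to\kappa^w$ a generic linear map. Then
\[
\dim(\pi\oplus\pi)(N)=\min\Big\{\dim N,\ \ 2w,\ \ w+\min_{\lambda\in\PP^1}\dim\lambda(N)\Big\}.
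\]
\end{lemma}

\begin{proof}
Call the right-hand side $r$. It is an upper bound, because $\lambda$ commutes with $\pi$ and has a $w$-dimensional kernel on $\kappa^w\oplus\kappa^w$. For the lower bound we may assume $w\ge1$.

For each $\lambda$, the dimension $s$ of $N\cap\ker\lambda$ is at most $\dim N-r+w$. The $r$-dimensional subspaces of $N$ that meet $\ker\lambda$ in dimension greater than $w$ form a set that is empty or has codimension $(w+1)(\dim N-r-s+w+1)\ge2$. Since $\lambda$ moves in a curve, some $r$-dimensional subspace avoids all these sets. Replacing $N$ by it, we may assume
\[
\dim N\le 2w\qquad\text{and}\qquad\dim(N\cap\ker\lambda)\le w\ \text{ for all }\lambda,
\]
and we must show that $\pi\oplus\pi$ is injective on $N$.

Suppose $\dim(N\cap\ker\lambda)=w$ for three values of $\lambda$. After a change of coordinates on $\PP^1$, the space $N$ contains $W_1\oplus0$, $0\oplus W_2$ and the diagonal of $W_3$, for three $w$-dimensional spaces $W_i\subset W$. Then $N=W_1\oplus W_2$, and a generic $\pi$ is injective on both summands.

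Otherwise $\bigcup_\lambda\PP(N\cap\ker\lambda)$ has dimension at most $w-1$, and killing one of its points imposes $w$ independent conditions on $\pi$. The other points $(\xi,\eta)$ of $\PP(N)$ have $\xi,\eta$ linearly independent. They impose $2w$ conditions each, and form a set of dimension at most $2w-1$. Hence a generic $\pi$ kills no point of $\PP(N)$.
\end{proof}

\begin{theorem}\label{thm-matroid}
Let $\kappa$ have characteristic zero and let $2\le e\le n$. For $X$ in a dense open subset of $\Gr(e,n)$, the matroid of $L_2(X)$ has the rank function
\[
\rk(G)=\min\Big\{\rk_H(G),\ \ 2e-3,\ \ e-1+\min_{v\in[n]}\rkg(G-v)\Big\}.
\]
Thus $G$ is independent if and only if
\begin{enumerate}[label=(\roman*)]
\item $G$ has an acyclic orientation without alternating closed trails,
\item $G$ has at most $2e-3$ edges, and
\item for each vertex $v$, the degree of $v$ plus the first Betti number of $G-v$ is at most $e-1$.
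\end{enumerate}
\end{theorem}

The assumption on the characteristic is removed in Corollary~\ref{cor-charfree}.

\begin{proof}
Assume $G\ne\emptyset$. The cone over $L_2(X)$ is parametrized by $(y,y')\mapsto y\wedge y'$ with $y,y'\in X$. The variety of triples $(X,y,y')$ is irreducible. To compute the generic rank of the differentials we may therefore first choose generic $y,y'\in\kappa^n$, with span $Y$, and then a generic $X\supset Y$.

Let $\omega$ range over the span of the two-forms $x_i\wedge x_j$ with $ij\in G$. The differential of $\omega(y,y')$ is the pair of linear forms $(\omega(\cdot,y'),\omega(y,\cdot))$. These pairs form a space $\widetilde N$ of dimension $\rk_H(G)$, and $\rk(G)$ is the dimension of its image in $X^*\oplus X^*$. Put $W=Y^\perp$ and $N=\widetilde N\cap(W\oplus W)$. Then $N$ is the hyperplane $\omega(y,y')=0$ in $\widetilde N$, and it contains the kernel of the restriction to $X$. The restriction $\pi\colon W\to(X/Y)^*\cong\kappa^{e-2}$ is a generic linear map. Lemma~\ref{lem-pencil} gives
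\begin{equation}\label{eq-rank}
\rk(G)=1+\min\Big\{\rk_H(G)-1,\ \ 2e-4,\ \ e-2+\min_\lambda\dim\lambda(N)\Big\}.
\end{equation}

For $\lambda=(a:b)$, the space $\lambda(\widetilde N)$ consists of the forms $\omega(\cdot,z)$ with $z=ay'-by$. Such a form vanishes on $Y$ exactly when $\omega(y,y')=0$, so $\lambda(N)$ is a hyperplane in $\lambda(\widetilde N)$. Moreover, $\lambda(\widetilde N)$ is spanned by the forms $z_jx_i-z_ix_j$ with $ij\in G$.

A nonzero $z\in Y$ has at most one zero coordinate, and each coordinate vanishes for some such $z$. If $z_v=0$ for a vertex $v$ that is not isolated in $G$, then the edges at $v$ contribute only $x_v$, and the span has dimension $1+\rkg(G-v)\le\rkg(G)$. In all other cases it has dimension $\rkg(G)$, as one sees by rescaling the variables. Hence $\min_\lambda\dim\lambda(N)=\min_v\rkg(G-v)$, and \eqref{eq-rank} is the claimed formula. Conditions (i)--(iii) say that each of its three terms is at least $|G|$.
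\end{proof}

\begin{example}
For $e=3$ the independent sets are the graphs with at most three edges and no vertex of degree three. This is the Dilworth truncation of \cite[Example 15]{JMRS}. For $e=5$ and $n\ge8$, the disjoint union of a triangle and a star with four edges is a circuit. Indeed, the four coordinates of the star determine all coordinates at its centre linearly, and three of those satisfy a Pl\"ucker relation with the triangle.
\end{example}

\subsection{Genericity and matroid strata}\label{sub-strata}
A matroid $M$ of rank two on $[n]$ is given by its set of loops $C_0$ and its parallel classes $C_1,\dots,C_m$, where $m\ge2$. Put
\[
\gamma(M)=2|C_0|+\sum_{j=1}^m(|C_j|-1)=n+|C_0|-m .
\]
Let $Z_M\subset\Gr(2,n)$ be the set of lines with matroid $M$, and choose $b_j\in C_j$ for $j\geq1$. A point of $Z_M$ is the rowspace of a unique matrix with columns
\begin{equation}\label{eq-stratum}
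v_i=0\quad(i\in C_0),\qquad v_i=s_iu_j\quad(i\in C_j,\ j\ge 1),
\end{equation}
where $u_1=(1,0)$, $u_2=(0,1)$, the vectors $u_1,\dots,u_m$ are pairwise independent, $s_i\ne0$, and $s_{b_j}=1$. So $Z_M$ is smooth and irreducible of codimension $\gamma(M)$.

Consider the Schubert conditions that $v_i=0$ for $i\in C_0$ and that the columns in each class $C_j$ have rank at most one. They involve disjoint sets of columns, so in the space of matrices they define a product of varieties. Their intersection in $\Gr(2,n)$ is therefore proper, reduced and irreducible. It is the closure of $Z_M$, and
\begin{equation}\label{eq-class}
[\overline{Z_M}]=\sigma_{1,1}^{|C_0|}\,\sigma_{|C_1|-1}\cdots\sigma_{|C_m|-1}.
\end{equation}
The boundary $\overline{Z_M}\setminus Z_M$ is a union of strata of larger codimension. It is cut out in $\overline{Z_M}$ by the product of the $P_B$ over the bases $B$ of $M$.

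What follows applies equally to nonlinear equations. Let $f=(f_1,\dots,f_c)$ be forms of degrees $d_1,\dots,d_c\ge1$ in $n$ variables, with zero scheme $X$, and put $e=n-c$. The Fano scheme $L_2(X)$ is the zero scheme of the section that $f$ defines of $\cE=\bigoplus_j\Sym^{d_j}\mathcal S^*$, where $\mathcal S$ is the tautological bundle. This bundle has rank $\rho=\sum_j(d_j+1)$. We assume that the expected dimension
\[
\delta=2(n-2)-\rho=2(e-2)-h,\qquad h=\sum_j(d_j-1),
\]
is nonnegative. In the linear case $\delta=2(e-2)$.

\begin{definition}\label{def-admissible}
We call $f$ \emph{line-generic} if $L_2(X)\cap Z_M=\emptyset$ whenever $\gamma(M)>\delta$. We call $M$ \emph{admissible} if
\[
\gamma(M)\le\delta\qquad\text{and}\qquad|C_0|+|C_j|\le e-1\ \text{ for }j=1,\dots,m.
\]
If $\gamma(M)=\delta$, we let $\mu(M)$ be the degree of $c_\rho(\cE)\cdot[\overline{Z_M}]$.
\end{definition}

In the linear case $c_\rho(\cE)=\sigma_{1,1}^c$. By \eqref{eq-class} and Pieri's rule, $\mu(M)$ is then a Kostka number. It counts the semistandard tableaux with two rows of length $e-2-|C_0|$ and content $(|C_1|-1,\dots,|C_m|-1)$.

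\begin{proposition}\label{prop-strata}
The line-generic $f$ form a dense open set. For such $f$, the scheme $L_2(X)\cap Z_M$ is nonempty if and only if $M$ is admissible. It then has pure dimension $\delta-\gamma(M)$, and if $\gamma(M)=\delta$ it has length $\mu(M)$.
\end{proposition}

\begin{proof}
The union of the strata with $\gamma(M)>\delta$ is closed of dimension less than $\rho$. Vanishing on a given line imposes $\rho$ independent conditions on $f$. This proves the first claim.

Let $f$ be line-generic, and let $V$ be a component of $L_2(X)\cap Z_M$. We show $\dim V\le\delta-\gamma(M)$ by descending induction on $\gamma(M)$. If $V$ is a point, this is the definition. Otherwise the closure of $V$ meets the boundary of $Z_M$, a hypersurface section, in dimension $\dim V-1$. By induction this number is at most $\delta-\gamma(M)-1$.

Every component of $L_2(X)\cap\overline{Z_M}$ has dimension at least $\delta-\gamma(M)$. So it has exactly this dimension and meets the smooth variety $Z_M$. By \cite[Proposition 14.1]{Ful98}, the cycle of this intersection has class $c_\rho(\cE)\cdot[\overline{Z_M}]$. It remains to show that this class is nonzero exactly for admissible $M$.

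If $\xi,\eta$ are the Chern roots of $\mathcal S^*$, then $c_\rho(\cE)=\prod_j\prod_{a+b=d_j}(a\xi+b\eta)$. A factor with $a=b$ is a multiple of $\sigma_1$, and the others pair up to
\[
(a\xi+b\eta)(b\xi+a\eta)=ab\,\sigma_2+(a^2-ab+b^2)\,\sigma_{1,1}.
\]
All structure constants are nonnegative, so $c_\rho(\cE)$ involves the same Schubert classes as $\sigma_{1,1}^c\sigma_1^h$. Put $w=e-2-|C_0|$. The class $\sigma_{1,1}^{c+|C_0|}$ is zero for $w<0$, and is the class of $\Gr(2,w+2)$ otherwise. So we must decide when $\sigma_1^h\prod_j\sigma_{|C_j|-1}$ is nonzero on $\Gr(2,w+2)$. The conditions
\begin{equation}\label{eq-w}
|C_j|-1\le w\ \text{ for all }j\geq1,\qquad h+\sum_{j\ge1}(|C_j|-1)\le2w
\end{equation}
are clearly necessary, and they are equivalent to admissibility.

Suppose they hold. Multiply by further factors $\sigma_1$ until the degree is $2w$. By Pieri's rule we need a semistandard tableau of shape $(w,w)$ with a given content, in which no letter occurs more than $w$ times. Writing the letters in weakly increasing order, first along the top row and then along the bottom row, produces one.
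\end{proof}

\section{Tropicalizing the locus of subspaces}\label{sec-trop}

\subsection{Preliminaries on tropical geometry}
We work over the field $K=\kappa((t^\RR))$ of Hahn series, which contains the Puiseux series, and write $O$ for its valuation ring. The tropicalization $\trop(V)$ of a subscheme of a torus is the set of valuations of its $K$-points. This is the min convention, so our fans are the negatives of those in \cite{JMRS}. A projective scheme is first intersected with the torus.

The \emph{initial degeneration} $\init_wV$ is the special fibre of the closure of $t^{-w}V$ in the torus over $O$. We use the following standard facts \cite[Chapters 2 and 3]{MS15}. If $V$ has pure dimension $d$, then so do $\trop(V)$ and the nonempty initial degenerations. The scheme $\init_wV$ is nonempty exactly for $w\in\trop(V)$, and its tropicalization is the star of $\trop(V)$ at $w$. The multiplicity of a maximal cell is the number of components of $\init_wV$, counted with multiplicity, for general $w$ in the cell. If $V$ is defined over $\kappa$, then $\trop(V)$ is a rational fan and $V$ has finitely many initial degenerations. Tropicalization commutes with taking closures of images under monomial maps.

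\begin{theorem}[{Osserman--Payne \cite[Theorems 1.1 and 1.4]{OP13}}]\label{thm-OP}
Let $V,V'$ be subvarieties of a torus whose codimensions sum to $s$, and let $w\in\trop(V)\cap\trop(V')$. Then $w\in\trop(V\cap V')$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\trop(V)\cap\trop(V')$ has codimension at least $s$, and hence exactly $s$, near $w$;
\item $\init_wV\cap\init_wV'$ is nonempty of pure codimension $s$.
\end{enumerate}
\end{theorem}

The \emph{reduction} $\overline Y\subset\kappa^n$ of a subspace $Y\subset K^n$ is the image of $Y\cap O^n$. It has the same dimension as $Y$, and reduction commutes with orthogonal complements. Let $p\in\trop\Gr(k,n)$ be the valuation of the Pl\"ucker vector of $Y$. Then $\trop(Y)$ depends only on $p$ \cite{SS04}, and we denote it by $\cL(p)$. The matroid of $\overline Y$ is the \emph{initial matroid} $M_p$, whose bases are the sets $B$ with $p_B$ minimal. Following \cite{La18} we put
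\[
\cF_k(\cX)=\{p\in\trop\Gr(k,n)\mid\cL(p)\subset\cX\},
\]
so that $\trop L_k(X)\subset\cF_k(\trop X)$.

The Bergman fan $\cX_{e,n}$ of $U_{e,n}$ consists of the vectors whose minimum is attained at least $c+1$ times. For $\alpha\in(\RR\cup\{\infty\})^n$ with some finite entry, the tropical hyperplane $\cH_\alpha$ consists of the $x$ for which $\min_i(\alpha_i+x_i)$ is attained at least twice. The next lemma is well known.

\begin{lemma}\label{lem-basic}
Let $Y$ and $p$ be as above.
\begin{enumerate}[label=(\roman*)]
\item $\cL(p)\subset\cX_{e,n}$ if and only if every nonzero vector of $\overline Y$ has at least $c+1$ nonzero entries.
\item $\cL(p)\subset\cH_\alpha$ if and only if $Y^\perp$ contains a vector of valuation $\alpha$.
\item If $X$ is linear and $L_k(X)$ meets the torus, then the initial matroids of the points of $\trop L_k(X)$ are exactly the matroids of the $k$-dimensional subspaces of $\overline X$.
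\end{enumerate}
\end{lemma}

\begin{proof}
The lifts of a vector of $\overline Y$ are Zariski dense in $Y$, so one of them has no zero entry. This gives (i). Likewise, $k$ independent vectors of $\overline X$ have lifts in $X$ with no zero Pl\"ucker coordinate, which gives (iii).

In (ii) the ``if'' part is clear. For the converse, project $Y$ to the coordinates where $\alpha$ is finite, multiply by $t^\alpha$, and call the result $Y'$. By the same density argument, $\overline{Y'}$ contains no coordinate vector. Its orthogonal complement thus lies in no coordinate hyperplane, and so contains a vector without zero entries. Lift this vector to $Y'^\perp$, multiply by $t^\alpha$, and extend by zeros.
\end{proof}

\subsection{The tropicalization in arbitrary codimension}\label{sub-all}
Fix a set $E\subset[c]\times[n]$ of matrix positions that meets every row. We view $A\in(K^*)^E$ as a $c\times n$ matrix with zeros outside $E$, and $\alpha\in\RR^E$ as a matrix with entries $\infty$ outside $E$. If $\alpha_1,\dots,\alpha_c$ are its rows, we put $\cX_\alpha=\cH_{\alpha_1}\cap\dots\cap\cH_{\alpha_c}$.

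\begin{definition}
A point $p\in\cF_k(\cX_\alpha)$ is \emph{$\alpha$-stable} if for every $\beta\in\RR^E$ there is a vector $q$ such that $p+\varepsilon q\in\cF_k(\cX_{\alpha+\varepsilon\beta})$ for all small $\varepsilon>0$.
\end{definition}

\begin{theorem}\label{thm-all}
There are a dense open set $\Omega\subset(\kappa^*)^E$ and a finite union $\Delta\subset\RR^E$ of rational linear hyperplanes with the following property. Let $A\in(K^*)^E$ have valuation $\alpha$, let $X=\ker A$, and let $1\le k\le n$.
\begin{enumerate}[label=(\roman*)]
\item If the matrix of leading coefficients of $A$ lies in $\Omega$, then $\trop L_k(X)$ is the set of $\alpha$-stable points of $\cF_k(\cX_\alpha)$.
\item If $\alpha\notin\Delta$, then $\trop L_k(X)=\cF_k(\cX_\alpha)$, whatever the leading coefficients are.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat one $k$. Let $T$ be the torus of the Pl\"ucker space, and consider
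\[
I=\{(Y,A)\in(\Gr(k,n)\cap T)\times\Gm^E\mid Y\subset\ker A\}.
\]
For $Y\in\Gr(k,n)\cap T$, the vectors of $Y^\perp$ supported in a given set $S$ form a space of dimension $\max(0,|S|-k)$. So $I$ is an open subset of a vector bundle over $\Gr(k,n)\cap T$. If it is empty, both sides of (i) and (ii) are empty by Lemma~\ref{lem-basic}(ii). Otherwise it is an irreducible closed subvariety of $T\times\Gm^E$ defined over $\kappa$. Its fibre over $A$ is $L_k(X)\cap T$. Once $Y$ is fixed, the rows of $A$ can be chosen independently. Hence Lemma~\ref{lem-basic}(ii) gives
\begin{equation}\label{eq-incidence}
\trop(I)=\{(p,\alpha)\mid p\in\cF_k(\cX_\alpha)\}.
\end{equation}

(i) By \eqref{eq-incidence}, the point $p$ is $\alpha$-stable if and only if the star of $\trop(I)$ at $w=(p,\alpha)$ projects onto $\RR^E$. This holds if and only if $\init_wI\to\Gm^E$ is dominant. Choose $\Omega$ so that, for each component of each of the finitely many initial degenerations of $I$, the fibres over $\Omega$ are all empty or all nonempty of pure dimension $\dim I-|E|$.

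Let $A_0\in\Omega$ be the matrix of leading coefficients of $A$. Then $\init_w(T\times\{A\})=T\times\{A_0\}$. If $p\in\trop L_k(X)$, this meets $\init_wI$, so some component of $\init_wI$ is dominant and $p$ is $\alpha$-stable. Conversely, if $p$ is $\alpha$-stable, then Theorem~\ref{thm-OP}(b) applies to $I$ and $T\times\{A\}$, and gives $p\in\trop L_k(X)$.

(ii) Choose $\Delta$ to contain the image of every cone of $\trop(I)$ whose image in $\RR^E$ is not full-dimensional. For $\alpha\notin\Delta$, the fibre of $\trop(I)$ over $\alpha$ has dimension at most $\dim I-|E|$. So Theorem~\ref{thm-OP}(a) applies to $I$ and $T\times\{A\}$ at each point of this fibre, which is $\cF_k(\cX_\alpha)$ by \eqref{eq-incidence}.
\end{proof}

In general $\trop L_k(X)$ is not determined by $\trop(X)$, even in codimension one \cite{La18,JMRS}. For intersections of hyperplanes in general position it is.

\begin{corollary}\label{cor-general}
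Let $\alpha\notin\Delta$, for instance let its finite entries be linearly independent over $\QQ$. Then $\trop L_k(X)=\cF_k(\trop X)$ for every $k$ and every linear space $X$ with $\trop(X)=\cX_\alpha\neq\emptyset$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem-basic}(ii) only uses that the subspace meets $(K^*)^n$. It therefore gives a matrix $A$ of valuation $\alpha$ with $X\subset\ker A$. By Theorem~\ref{thm-all}(ii) for $k=1$ we have $\trop(\ker A)=\cX_\alpha$, so $X=\ker A$ by dimension. Now apply Theorem~\ref{thm-all}(ii).
\end{proof}

From now on we call a linear space $X$ \emph{generic} if $\overline X$ lies in a sufficiently small dense open subset of $\Gr(e,n)$. This includes generic spaces with constant coefficients, and it implies $\trop(X)=\cX_{e,n}$.

\begin{corollary}\label{cor-constant}
For generic $X$, the set $L_k^{\trop}(e,n):=\trop L_k(X)$ does not depend on $X$. A point $p\in\trop\Gr(k,n)$ lies in it if and only if, for all $\beta_1,\dots,\beta_c\in\RR^n$, there is a vector $q$ in the star of $\trop\Gr(k,n)$ at $p$ with the following property: for each $j$, the bases $B$ of $M_p$ that minimize $q_B+\sum_{i\in B}\beta_{ji}$ have no common element.
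\end{corollary}

\begin{proof}
Take $E=[c]\times[n]$ and $\alpha=0$. A generic $\overline X$ is the kernel of a matrix in $\Omega$, whose rows lift to equations of $X$. So Theorem~\ref{thm-all}(i) applies. By Lemma~\ref{lem-basic}(i) for hyperplanes and a rescaling, $\cL(p')\subset\cH_{\alpha'}$ holds if and only if the matroid of minimizers of $p'_B+\sum_{i\in B}\alpha'_i$ has no coloop. Apply this to $p'=p+\varepsilon q$ and $\alpha'=\varepsilon\beta_j$.
\end{proof}

\subsection{The tropicalization of the moduli space of lines}\label{sub-lines}
For $k=2$, membership in $\trop L_k(X)$ turns out to depend only on the initial matroid. We first subdivide $\trop\Gr(2,n)$ accordingly.

\begin{definition}
A \emph{marked forest} $\Phi$ consists of a partition $[n]=D_1\sqcup\dots\sqcup D_m$ with $m\ge2$, a rooted binary tree with leaf set $D_j$ for each $j$, and a set $C_0$ of marked leaves that contains no $D_j$. A single leaf counts as a tree. The matroid $M_\Phi$ has loops $C_0$ and parallel classes $C_j=D_j\setminus C_0$. The family $\cN_\Phi$ consists of the singletons in $C_0$ and, for each non-leaf vertex, the set of leaves below it.

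For $S\subset[n]$ with $|S|\ge2$, let $r_S\in\RR^{\binom n2}$ be the indicator vector of the pairs contained in $S$. Let $r_{\{i\}}$ be the indicator vector of the pairs containing $i$. We write $\tau_\Phi$ for the cone spanned by the $r_S$ with $S\in\cN_\Phi$.
\end{definition}

A point $p=\sum\lambda_Sr_S$ of $\tau_\Phi$ has smallest coordinate $0$, and it determines its nonzero terms. Indeed $\lambda_{\{i\}}=\min_{i'}p_{ii'}$, and after subtracting these terms one reads off the others from the superlevel sets. So the cones $\tau_\Phi$ and their faces form a simplicial fan. We have $\dim\tau_\Phi=|\cN_\Phi|=\gamma(M_\Phi)$, and $M_p=M_\Phi$ on the relative interior of $\tau_\Phi$.

Let $p$ have smallest coordinate $0$, and let $\cG_p$ be the closure of $t^{-p}(\Gr(2,n)\cap T)$ in the torus over $O$. Multiplication by $t^p$ defines a morphism $\psi\colon\cG_p\to\Gr(2,n)$ over $O$. The following is proved in the Appendix.

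\begin{proposition}\label{prop-model}
Every $p\in\trop\Gr(2,n)$ lies in a cone $\tau_\Phi$ with $M_\Phi=M_p$. Conversely, let $p\in\tau_\Phi$ with $M_p=M_\Phi=M$. Then $\cG_p$ is smooth over $O$. Its special fibre is an open subset of $Z_M\times\Gm^{\gamma(M)}$, on which $\psi$ is the first projection and is onto $Z_M$. If $p$ is in the relative interior of $\tau_\Phi$, the special fibre is the whole product.
\end{proposition}

\begin{theorem}\label{thm-lines}
Let $X$ be cut out by forms $f_1,\dots,f_c$ with coefficients in $O$ whose reductions are line-generic.
\begin{enumerate}[label=(\roman*)]
\item A point $p\in\trop\Gr(2,n)$ lies in $\trop L_2(X)$ if and only if $M_p$ is admissible.
\item $\trop L_2(X)$ is a simplicial fan of pure dimension $\delta$. Its maximal cones are the $\tau_\Phi$ with $M_\Phi$ admissible and $\gamma(M_\Phi)=\delta$. The multiplicity of $\tau_\Phi$ is $\mu(M_\Phi)$.
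\item In particular, a tropical line $\cL(p)\subset\cX_{e,n}$ lifts to a generic linear space of dimension $e$ if and only if $\gamma(M_p)\le2(e-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=M_p$, and let $F$ be the Fano scheme of the reduced forms. Let $\cV\subset\cG_p$ be the zero scheme of the section of $\psi^*\cE$ given by $f$. Its generic fibre is $t^{-p}(L_2(X)\cap T)$. Its special fibre $\cV_0$ is the preimage of $F\cap Z_M$.

By Propositions~\ref{prop-strata} and~\ref{prop-model}, $\cV_0$ is empty if $M$ is not admissible. Otherwise it is nonempty of pure codimension $\rho$ in the smooth special fibre of $\cG_p$. The $\rho$ local equations of $\cV$ thus form a regular sequence on that fibre at each point of $\cV_0$. By \cite[11.3.8]{EGA}, $\cV$ is flat over $O$. So it is the closure of its generic fibre, and $\init_pL_2(X)=\cV_0$. This proves (i).

By (i) and Proposition~\ref{prop-model}, the closed set $\trop L_2(X)$ is the union of the cones $\tau_\Phi$ with $M_\Phi$ admissible. These have dimension at most $\delta$, while every component of $L_2(X)$ has dimension at least $\delta$. So the tropicalization has pure dimension $\delta$. For $p$ in the relative interior of a maximal cone we have $\init_pL_2(X)\cong(F\cap Z_M)\times\Gm^\delta$, and the first factor has length $\mu(M)$. This proves (ii).

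The nonzero vectors of a line with matroid $M$ have the zero sets $C_0$ and $C_0\cup C_j$. By Lemma~\ref{lem-basic}(i), the inequalities $|C_0|+|C_j|\le e-1$ say precisely that $\cL(p)\subset\cX_{e,n}$. So (iii) follows from (i).
\end{proof}

\begin{remark}
For linear $X$ the genericity hypothesis is exact. Suppose $\overline X$ contains a line whose matroid $M$ has $\gamma(M)>\delta$. By Lemma~\ref{lem-basic}(iii), $\trop L_2(X)$ is then empty or has a point with initial matroid $M$. In both cases (i) fails.
\end{remark}

\begin{corollary}\label{cor-charfree}
Theorem~\ref{thm-matroid} holds in every characteristic.
\end{corollary}

\begin{proof}
The rank of $G$ is the dimension of the projection to $\RR^G$ of the tropicalized affine cone over $L_2(X)$, as in \cite{Yu17}. By Theorem~\ref{thm-lines} this does not depend on $\kappa$.
\end{proof}

\begin{example}
For a plane ($e=3$), the maximal cones are spanned by $r_{\{a,b\}},r_{\{a',b'\}}$ for disjoint pairs, or by $r_{\{a\}},r_{\{a,b\}}$. All have multiplicity one. For $n=4$ these are the $3+12$ cones over the Petersen graph found in \cite{JMRS}. For $e\geq 3$ and $n\ge4(e-2)$, the cone given by $2(e-2)$ disjoint pairs has as multiplicity the Catalan number $\frac1{e-1}\binom{2e-4}{e-2}$. For $e=4$ it counts the two lines meeting four lines in $\PP^3$.
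\end{example}

\begin{example}
For a generic cubic threefold we have $n=5$, $\delta=2$ and $c_\rho(\cE)=18\sigma_{3,1}+27\sigma_{2,2}$. Up to symmetry its tropicalized Fano surface has three maximal cones. They correspond to the families $\{12,34\}$, $\{12,123\}$ and $\{1,12\}$, and have multiplicities $45$, $18$ and $27$.
\end{example}

\subsection{The limits of these descriptions}\label{sub-sharp}
We say that a matroid \emph{occurs} for $(k,e,n)$ if it is the matroid of a $k$-dimensional subspace of a generic $\overline X\in\Gr(e,n)$. By Lemma~\ref{lem-basic}(iii), these are the initial matroids of the points of $L_k^{\trop}(e,n)$.

Forgetting the last coordinate maps a generic element of $\Gr(e,n+1)$ isomorphically onto a generic element of $\Gr(e,n)$. Intersecting a generic element of $\Gr(e+1,n+1)$ with $x_{n+1}=0$ also gives a generic element of $\Gr(e,n)$. So the matroids that occur for $(k,e,n)$ can be described in three ways:
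\begin{enumerate}[label=(\alph*)]
\item as the deletions of $n+1$ from those that occur for $(k,e,n+1)$;
\item as the deletions of $n+1$ from those that occur for $(k,e+1,n+1)$ and have $n+1$ as a loop;
\item as the contractions of $n+1$ in those that occur for $(k+1,e+1,n+1)$ and do not have $n+1$ as a loop.
\end{enumerate}
Each of these three steps raises one entry of $(k,\,e-k,\,n-e)$ by one and fixes the other two.

\begin{theorem}\label{thm-char}
Let $1\le k<e<n$ and $n\ge7$. The set $L_k^{\trop}(e,n)$ is the same for all fields $\kappa$ if and only if $k\le2$ or $k=e-1$.
\end{theorem}

\begin{proof}
The set is $\cX_{e,n}$ for $k=1$. It is given by Theorem~\ref{thm-lines} for $k=2$, and by \cite[Theorem 16]{JMRS} for $k=e-1$. In the other cases we show that in characteristic two a matroid occurs that has the Fano matroid $F_7$ or its dual as a minor. No such matroid occurs in characteristic zero. By (a)--(c) it suffices to treat $(k,e,n)=(3,6,7)$, $(4,6,7)$ and $(3,5,7)$.

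Neither $F_7$ nor its dual has a coloop. So a realization of either lies in a hyperplane whose equation has no zero coefficient. All such hyperplanes differ by scaling coordinates, which settles the first two cases.

For the third, let $v_1,\dots,v_7\in\kappa^3$ realize $F_7$, and let $\overline X$ be the kernel of a generic matrix with columns $a_1,\dots,a_7\in\kappa^2$. Deleting an element of $F_7$ leaves the graphic matroid of $K_4$, which is a disjoint union of two bases. Specializing the $a_i$ to $(1,0)$ on one basis and $(0,1)$ on the other shows that any six of the tensors $a_i\otimes v_i\in\kappa^6$ are generically independent. Hence $\sum_is_i\,a_i\otimes v_i=0$ with all $s_i\ne0$. The matrix with columns $s_iv_i$ then has its rowspace in $\overline X$.
\end{proof}

\begin{theorem}\label{thm-equality}
Let $1\le k<e\le n$. Then $L_k^{\trop}(e,n)=\cF_k(\cX_{e,n})$ if and only if $(k-1)(n-e-1)\le1$.
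\end{theorem}

\begin{proof}
The inequality says that $k=1$, or $c\le1$, or $k=c=2$. The cases $k=1$ and $c=0$ are trivial. If $c=1$ and $\trop(Y)\subset\cX_{e,n}=\cH_0$, then by Lemma~\ref{lem-basic}(ii) the space $Y$ satisfies an equation with unit coefficients. Scaling the coordinates by units moves it into $X$.

Let $k=c=2$ and $p\in\cF_2(\cX_{e,n})$. Then $M_p$ satisfies the first condition in \eqref{eq-w}, and we must check the second with $h=0$. It follows from the first if $m=2$ or $w=0$. Otherwise $\sum_{j\ge1}(|C_j|-1)=w+4-m\le w+1\le2w$.

In the remaining cases, by Lemma~\ref{lem-basic} it suffices to find a $k$-dimensional $Y\subset\kappa^n$ whose nonzero vectors have at least $c+1$ nonzero entries, and whose matroid does not occur. For $(k,e,n)=(2,3,6)$ take three parallel classes of size two, so that $\gamma=3>\delta$. This is Lamboglia's example \cite{La18}. For $(3,4,6)$ take the graphic matroid of $K_4$, with non-bases $123,145,246,356$. Any $s$ of these have at most $4-s$ common elements. By \cite[Theorem 16]{JMRS} they form a basis of the matroid of the linear space $L_3(\overline X)$. So these four coordinates have no common zero on it.

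We propagate these examples along (a)--(c). In step (a), append a generic linear form on $Y$ as a new coordinate. Vectors with exactly $c+1$ nonzero entries have minimal support, so there are finitely many up to scaling, and each gains a nonzero entry. In step (b), take $Y\oplus0$. In step (c), take the span of $Y\oplus0$ and $(u,1)$ for a generic $u$. A vector of $u+Y$ has at most $k$ zero entries, so the new vectors have at least $n-k+1\ge c+1$ nonzero entries. In each step the new matroid does not occur, since the old one does not. This reaches all cases with $k\ge2$, $c\ge3$ or $k\ge3$, $c\ge2$.
\end{proof}

For $k=e-1$ and any $X$ with constant coefficients, the main theorem of \cite{JMRS} reduces membership in $\trop L_k(X)$ to linear algebra. For lines no efficient criterion of this generality exists, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm-NP}
Let $\kappa$ have characteristic zero. It is NP-hard to decide, given a rational matrix with rowspace $X$ and a vector $p\in\{0,1\}^{\binom n2}$, whether $p\in\trop L_2(X)$.
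\end{theorem}

\begin{proof}
Given positive integers $a_1,\dots,a_s$ with $s\ge3$, it is NP-complete to decide whether $\sum\pm a_j=0$ for some choice of signs \cite{Kar72}. Let $V$ be the space of vectors $(u_0,\dots,u_s)$ with $\sum_{j\ge1}a_ju_j=0$. Let $X$ be the image of $V\oplus V=\{(u,u')\}$ under the $n=5s+3$ linear forms in the blocks
\[
\{u_i\}_{i=0}^s,\quad\{u'_i\}_{i=0}^s,\quad\{u'_i-u_i\}_{i=0}^s,\quad\{u'_0-3ju_0-u_j,\ u'_j-3ju_j-u_0\}\ \ (j=1,\dots,s).
\]
Since $s\ge3$, no two of these forms are proportional on $V\oplus V$. Let $p$ be the indicator vector of the pairs lying in a common block. Its initial matroid $M$ is loopless, and its parallel classes are the blocks.

If $p\in\trop L_2(X)$, then $\overline X$ contains a line $Y$ with matroid $M$. Each block vanishes on a nonzero vector of $Y$. The first three blocks then force $Y=\{(\xi u,\eta u)\mid\xi,\eta\in\kappa\}$ for some $u\in V$. As there are no loops, we may assume $u_0=1$. The block with index $j$ restricts to
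\[
\eta-(3j+u_j)\xi\qquad\text{and}\qquad u_j\eta-(3ju_j+1)\xi .
\]
These are proportional exactly when $u_j=\pm1$. So $u$ gives the required signs.

Conversely, such signs define a line $Y\subset\overline X$. Its matroid is $M$, since the numbers $0$, $1$ and $3j+u_j$ are distinct. Take a basis $y,y'$ of $Y$ and generic $z,z'\in\overline X$, and consider the span of $y+tz$ and $y'+tz'$ in $X$. For two forms $\phi,\phi'$ in one block, some $\chi=\phi'-\theta\phi$ vanishes on $Y$ but not on $\overline X$. The corresponding Pl\"ucker coordinate is $t\,(\phi(y)\chi(z')-\phi(y')\chi(z))$ modulo $t^2$, so it has valuation one. The other coordinates have valuation zero. Hence $p\in\trop L_2(X)$.
\end{proof}

\subsection{Background and connections}\label{sub-background}

\subsubsection{Codimension one}
The Dilworth truncation in \cite{JMRS} goes back to Brylawski \cite{Bry85} and also appears in work of Ardila and Billey \cite{AB07}. Wang \cite{Wan24} studies all tropical subspaces of codimension one, realizable or not, through adjoints of valuated matroids. Markwig and Schl\"o\ss er \cite{MS26} extend \cite{JMRS} to linear degenerations, and tropicalize the corresponding short flag varieties when $X$ is a hyperplane.

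\subsubsection{Tropicalized Fano schemes and stable maps}
Lamboglia \cite{La18} introduced $\cF_k(\trop X)$ and asked when it equals the tropicalized Fano scheme. She showed that it does not for generic planes with $n\ge6$, which is the case $k=2$, $e=3$ of the negative part of Theorem~\ref{thm-equality}. Since $L_2(X)$ is the space of unmarked stable maps of genus zero and degree one, Theorem~\ref{thm-lines} also extends the description of tropicalized stable maps in \cite{JMRS} from planes to generic complete intersections. It is an analogue for lines of the description of generic tropical varieties by R\"omer and Schmitz \cite{RS12}.

\subsubsection{Generic fibres and initial degenerations}
That generic fibres tropicalize to stable intersections is a known principle \cite{OP13,JY16,HR22}. Theorem~\ref{thm-all} applies it to an incidence variety whose tropicalization can be written down, see \eqref{eq-incidence}. The smoothness of the initial degenerations of $\Gr(2,n)$ is due to Tevelev \cite{Tev07}, and Corey \cite{Cor21} studied their maps to matroid strata. Proposition~\ref{prop-model} is an explicit form of these facts. The use of the Fano matroid in Theorem~\ref{thm-char} follows Speyer and Sturmfels \cite{SS04}.

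\section*{Appendix}
\noindent We prove Proposition~\ref{prop-model}. The coordinates below are modelled on the nested set charts of De Concini and Procesi \cite{DP95}.

\begin{lemma}\label{lem-forest}
Every $p\in\trop\Gr(2,n)$ lies in a cone $\tau_\Phi$ with $M_\Phi=M_p$.
\end{lemma}

\begin{proof}
Normalize $p$ to have smallest coordinate $0$, and choose $v_i\in O^2$ with $\val\det(v_i,v_{i'})=p_{ii'}$. Write $v_i=t^{\lambda_i}\hat v_i$, where $\hat v_i\in O^2$ has nonzero reduction. Then $\lambda_i\ge0$, with strict inequality exactly for the loops of $M_p$. Put $\nu_{ii'}=\val\det(\hat v_i,\hat v_{i'})\ge0$, so that $p=\nu+\sum_i\lambda_ir_{\{i\}}$.

The identity $\det(x,z)\,y=\det(x,y)\,z+\det(y,z)\,x$ shows that $\nu_{ii'}\ge\theta$ is an equivalence relation for each $\theta>0$. As $\theta$ varies, any two of the classes are nested or disjoint, and $\nu$ is a nonnegative combination of the $r_S$ over the classes $S$ with $|S|\ge2$. For small $\theta$ the classes are the fibres of the reduction of $\hat v_i$ to $\PP^1(\kappa)$. The non-loops in such a fibre, if there are any, form one parallel class $C_j$ of $M_p$. Let $D_j$ be the fibre containing $C_j$, and add the fibres consisting of loops to $D_1$. Refine the nested classes to binary trees on the $D_j$, and mark the loops.
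\end{proof}

Now fix $\Phi$, and put $M=M_\Phi$ and $\cN=\cN_\Phi$. We use the coordinates $u_j,s_i$ of \eqref{eq-stratum}, which define $Z_M$ as a smooth affine scheme over $\mathbb Z$. Introduce further variables $s_S$ for $S\in\cN$, and write $s_i=s_{\{i\}}$ for $i\in C_0$. For each $S\in\cN$ with $|S|\ge2$, name its children $S'$ (first) and $S''$ (second) so that $S''$ contains no $b_j$. Put $j^*=2$ for $j=1$, and $j^*=1$ otherwise. Define
\[
\pi_S=\prod_{R\in\cN,\ R\supseteq S}s_R,\qquad z_i=\sum_{S:\ i\in S''}\pi_S,\qquad v_i=s_i\,(u_j+z_iu_{j^*})\quad(i\in D_j).
\]
Let $P_{ii'}=\det(v_i,v_{i'})$. Note that $v_{b_j}=u_j$ and $P_{b_1b_2}=1$.

\begin{lemma}\label{lem-chart}
\begin{enumerate}[label=(\roman*)]
\item We have $P_{ii'}=g_{ii'}\prod_{S\in\cN}s_S^{(r_S)_{ii'}}$, where $g_{ii'}$ is regular on $Z_M\times\mathbb A^\cN$ and invertible on $Z_M\times\{0\}$.
\item The functions $\det(u_j,u_{j'})$ for $j\neq j'$, $s_i$ and $s_S$ are, up to sign, Laurent monomials in the $P_{ii'}$.
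\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the $s_S$ with $S\in\cN$. If $i\in D_j$ and $i'\in D_{j'}$ with $j\ne j'$, then $P_{ii'}\in s_is_{i'}(\det(u_j,u_{j'})+J)$. If $i\in S'$ and $i'\in S''$ with $S\subset D_j$, then
\begin{equation}\label{eq-inblock}
P_{ii'}=s_is_{i'}\,(z_{i'}-z_i)\det(u_j,u_{j^*}).
\end{equation}
In $z_{i'}-z_i$ the terms $\pi_R$ with $R\supsetneq S$ cancel. What remains is $\pi_S$ and terms $\pm\pi_R$ with $R\subsetneq S$. So $z_{i'}-z_i\in\pi_S(1+J)$, which proves (i).

For (ii), we have $\det(u_j,u_{j'})=P_{b_jb_{j'}}$, and $s_i=P_{ib_{j^*}}/P_{b_jb_{j^*}}$ for $i\in D_j$. Given $S$ with $|S|\geq 2$, let $i$ and $i'$ be the leaves reached from $S'$ and $S''$ by always passing to the first child. Then $z_{i'}-z_i=\pi_S$, so $\pi_S$ is a Laurent monomial by \eqref{eq-inblock}. Finally $s_S=\pi_S$ if $S$ is a root, and $s_S=\pi_S/\pi_R$ if $S$ has the parent $R$.
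\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-model}]
The first claim is Lemma~\ref{lem-forest}. Let $p=\sum\lambda_Sr_S\in\tau_\Phi$ with $M_p=M$. Substitute $s_S=t^{\lambda_S}\zeta_S$, where $\zeta\in\Gm^\cN$. Let $\cU$ be the open subscheme of $Z_M\times\Gm^\cN$ over $O$ on which all $g_{ii'}$ are invertible. It is affine, and smooth of relative dimension $2(n-2)$.

Over a point of $Z_M(\kappa)$, the reduction of $g_{ii'}$ is a polynomial in $\zeta$ with nonzero constant term. It is constant if all $\lambda_S>0$. So the special fibre of $\cU$ maps onto $Z_M$, and it is the whole product if $p$ is in the relative interior of $\tau_\Phi$.

By Lemma~\ref{lem-chart}(i), the functions $Q_{ii'}=t^{-p_{ii'}}P_{ii'}$ are units on $\cU$, and $Q_{b_1b_2}=1$. They define a morphism from $\cU$ to the torus over $O$. The coordinate ring of $\cU$ is generated by the units $\det(u_j,u_{j'})$, $s_i$ for $i\notin C_0$, $\zeta_S$, $g_{ii'}$, and their inverses. By Lemma~\ref{lem-chart}, each of these is $\pm t^a$ times a Laurent monomial in the $Q_{ii'}$. Then $t^a$ is a unit on $\cU$, whose special fibre is nonempty, so $a=0$. Hence the morphism is a closed immersion.

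The generic fibre of $\cU$ is a closed subvariety of the irreducible variety $t^{-p}(\Gr(2,n)\cap T)$ of the same dimension, so the two are equal. Since $\cU$ is flat over $O$, it follows that $\cU=\cG_p$. The map $\psi$ is given by the matrix with columns $v_i$.

It remains to compute $\psi$ on the special fibre. Every $i\in C_0$ is a loop of $M_p$, so $\lambda_{\{i\}}=\min_{i'}p_{ii'}>0$ and $v_i$ vanishes there. For $i\in C_j\setminus\{b_j\}$ with $j\ge1$ we have $p_{b_ji}>0$. So $P_{b_ji}=s_iz_i\det(u_j,u_{j^*})$ vanishes there, and $v_i=s_iu_j$. Comparing with \eqref{eq-stratum}, we see that $\psi$ is the projection to $Z_M$.
\end{proof}

\end{document}
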